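\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[Degenerate scalar curvature equations]{Laplacian estimates and existence for degenerate scalar curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scalar curvature equation for K\"ahler metrics with cone angle $2\pi\beta$, $\beta>1$, along a divisor $\{s=0\}$. An entropy bound alone implies that the metric grows at most like $\exp(C\sqrt{|\log|s||})$. Under an integral bound on the gradient of the volume ratio, the metric is bounded for every $\beta>1$. We then prove that degenerate constant scalar curvature K\"ahler metrics exist whenever the log $K$-energy is proper.
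\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n\geq2$, with $\int_X\om^n=1$. Chen and Cheng \cite{CC1,CC2} proved that the entropy controls all derivatives of a constant scalar curvature K\"ahler (cscK) metric, and that such a metric exists when the $K$-energy is proper. Zheng extended this theory to cone angles $2\pi\beta$ with $0<\beta<1$ in \cite{Z1}, and took up the case $\beta>1$ in \cite{Z2}. This article concerns the case $\beta>1$, in a K\"ahler class.

Let $D\neq0$ be an effective divisor, which need not be smooth or ample. Let $s$ be its defining section and $h$ a Hermitian metric on its line bundle, with curvature $\Theta_D$ and $|s|_h^2\leq\frac12$. Fix $\beta>1$, a smooth function $h_\theta$, and the form $\theta$ given by $\Ric(\om)=\theta+(1-\beta)\Theta_D+\ddb h_\theta$. For $0\leq\eps\leq\frac12$, put
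\[
S_\eps=|s|_h^2+\eps,\qquad \psi_\eps=(\beta-1)\log S_\eps+h_\theta+c_\eps,\qquad \mu_\eps=e^{\psi_\eps}\om^n,
\]
where $c_\eps$ makes $\mu_\eps$ a probability measure. The \textbf{approximate degenerate scalar curvature equation} of \cite{Z2} is
\begin{equation}\label{eq}
\om_\vphi^n=(\om+\ddb\vphi)^n=e^F\mu_\eps,\qquad \Delta_\vphi F=\tr_\vphi\theta-R.
\end{equation}
When $\eps=0$, it says that $\om_\vphi$ has scalar curvature $R$ outside $D$. The \textbf{entropy} of a solution is $\int_XF\om_\vphi^n$. A family of solutions is \textbf{$\gamma$-admissible} if $\tr_\om\om_\vphi\leq CS_\eps^{-\gamma}$ uniformly in $\eps$.

Under an entropy bound, \cite[Theorem 1.1]{Z2} gives $L^\infty$-estimates together with weighted gradient and $W^{2,p}$-estimates. The Laplacian estimate \cite[Theorem 1.2]{Z2} assumes in addition that $|\p F|_\vphi$ is uniformly bounded. It gives $\gamma=0$ when $\beta>\frac{n+1}2$, and any $\gamma>0$ otherwise. This assumption is a serious one: for any given family of metrics, it fails for most choices of $\theta$ (Remark \ref{fails}). Our first result does without it.

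\begin{thm}\label{A}
Let $\beta>1$ and $\eps>0$. Let $(\vphi,F)$ be a smooth solution of \eqref{eq} whose entropy and $\sup_X|R|$ are at most $A$. Then there is a constant $C$, independent of $\eps$, such that
\[
\tr_\om\om_\vphi\leq\exp\Big(C\sqrt{1+|\log S_\eps|}\Big),\qquad
\|\tr_\om\om_\vphi\|_{L^p(\om^n)}\leq e^{Cp}\quad\text{for all }p\geq1.
\]
In particular, such solutions are $\gamma$-admissible for every $\gamma>0$.
\end{thm}

The second result removes the threshold $\frac{n+1}2$, and it needs much less than a bound on $|\p F|_\vphi$.

\begin{thm}\label{B}
In the situation of Theorem \ref{A}, suppose also that for some $q>n$
\begin{equation}\label{hyp}
\int_X\Big(\frac{|\p F|_\om^2}{1+\tr_\om\om_\vphi}\Big)^q\om_\vphi^n\leq A.
\end{equation}
Then $\tr_\om\om_\vphi\leq C$ uniformly in $\eps$, for every $\beta>1$.
\end{thm}

\begin{rem}
The fraction in \eqref{hyp} is at most $|\p F|^2_\vphi$, so Theorem \ref{B} contains the case $\gamma=0$ of \cite[Theorem 1.2]{Z2}. It is a special case of Proposition \ref{MA}, which joins two known types of Laplacian estimate for the Monge--Amp\`ere equation. These are the estimates for densities $e^\psi$ with $\psi$ quasi-plurisubharmonic \cite{Y,P}, and those under an integral gradient bound \cite{CH,GPS}.
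\end{rem}

We use the integration method of \cite{CC1,Z2}, with two changes. The weight $\psi_\eps$ enters the main integral inequality only through a lower bound for $\ddb\psi_\eps$. Also, we iterate with the Sobolev inequality of $\om_\vphi$ itself, which is uniform by \cite{GPSS,GT}. For Theorem \ref{A}, we prove a crude polynomial bound for $|\p F|_\vphi$ and offset it against the growth in $p$ of the $W^{2,p}$-estimate.

\medskip

We now turn to existence. The \textbf{log $K$-energy} is
\[
M_0(\vphi)=\int_X\log\frac{\om_\vphi^n}{\mu_0}\,\om_\vphi^n+J_{-\theta}(\vphi),
\]
with $J_{-\theta}$ as in Section \ref{energy}. It is \textbf{proper} if it tends to $+\infty$ along every sequence of K\"ahler potentials on which Aubin's functional $J$ does. Set $\underline S_\beta=n\int_X\theta\wedge\om^{n-1}$. The existence results of \cite{Z2} for degenerate cscK metrics presuppose solutions of \eqref{eq}, and Section 4.6 there asks whether properness provides them. It does, for small $\eps$.

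\begin{thm}\label{C}
Let $\beta>1$ and suppose that $M_0$ is proper.
\begin{enumerate}
\item For all small $\eps>0$, equation \eqref{eq} with $R=\underline S_\beta$ has a smooth solution, with entropy bounded independently of $\eps$.
\item $M_0$ attains its minimum on the finite energy space $\cE^1$. Every minimiser lies in $C^{1,\alpha}(X)\cap C^\infty(X\setminus D)$ for all $\alpha<1$, and defines a cscK metric on $X\setminus D$. Its volume form is $e^F\mu_0$ with $F$ bounded, and it satisfies the estimates of Theorem \ref{A} with $\eps=0$.
\end{enumerate}
\end{thm}

The difficulty is that $M_0$ is the $K$-energy twisted by a \emph{negative} current. Geodesic convexity, and with it the continuity method of \cite{CC2}, is not available. We prove a regularity result for local minimisers which allows a twisting form of any sign, Theorem \ref{reg}.

\begin{rem}
Suppose that $[\om]$ contains a cscK metric and that $X$ has no nonzero holomorphic vector field. Then the $K$-energy $M_K$ is coercive \cite{BDL}. Since $M_0\geq M_K-C(\beta-1)J-C$, Theorem \ref{C} applies to every $D$ when $\beta$ is close to $1$.

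Vanishing volume forms also occur on resolutions of klt varieties, where Liu \cite{L} recently proved that coercivity implies existence. There the divisor is exceptional and the class is only semi-positive, a setting which we do not treat.
\end{rem}

Theorems \ref{A} and \ref{B} stop short of the following common strengthening, which we have not been able to decide.

\begin{ques}
Does the entropy bound alone imply $\tr_\om\om_\vphi\leq C$?
\end{ques}

\section{Degenerate scalar curvature problems}

\subsection{Notation}
Norms and Laplacians without a subscript refer to $\om$. We write $\Delta=\tr_\om\ddb$ and $\langle\p a,\p b\rangle=\operatorname{Re}g^{i\bar j}a_ib_{\bar j}$. Unless stated otherwise, $\sup_X\vphi=0$. Put
\[
v=1+\tr_\om\om_\vphi,\qquad \tau=\tr_\vphi\om.
\]
Then $\int_X\tau\,\om_\vphi^n=n$, $|\p a|^2\leq v|\p a|^2_\vphi$, $|\p a|_\vphi^2\leq\tau|\p a|^2$, and
\begin{equation}\label{traces}
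\tr_\om\om_\vphi\leq\tau^{n-1}\frac{\om_\vphi^n}{\om^n},\qquad \tau\leq v^{n-1}\frac{\om^n}{\om_\vphi^n}.
\end{equation}
We denote by $\|\cdot\|_p$ the norm of $L^p(\om_\vphi^n)$. The letter $A\geq1$ bounds the data, and $C$ denotes constants depending only on $A$ and the fixed background.

A \textbf{weight} is a smooth function $\psi$ with $\ddb\psi\geq-A\om$ and $\int_Xe^\psi\om^n=1$. By the uniform Skoda integrability theorem, $\psi\leq C$ and $\int_Xe^{-\delta\psi}\om^n\leq C$ for a uniform $\delta>0$. A direct computation gives
\begin{equation}\label{S}
|\p S_\eps|^2\leq CS_\eps,\qquad -C\om\leq\ddb\log S_\eps\leq CS_\eps^{-1}\om.
\end{equation}
So the $\psi_\eps$ are weights, with $A$ independent of $\eps$. In Sections \ref{Linfty} and \ref{Laplacian}, we do not use the relation between $\theta$ and $h_\theta$.

\subsection{Monge--Amp\`ere equations}
We use the following known results.
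\begin{itemize}
\item[(a)] \cite{K,EGZ} If $\vphi\in\cE^1$ and $\|\om_\vphi^n/\om^n\|_{L^{3/2}(\om^n)}\leq A$, then $\operatorname{osc}\vphi\leq C$. Two such potentials, both bounded by $A$, satisfy $\|\vphi_1-\vphi_2\|_\infty\leq C\|\vphi_1-\vphi_2\|_{L^2(\om^n)}^\kappa$ with $\kappa=\kappa(n)>0$.
\item[(b)] \cite[Theorem 2.6]{GT} If $\om_\vphi$ is K\"ahler, $\om_\vphi^n\leq A\om^n$ and $1<r<\frac n{n-1}$, then
$\|a\|_{2r}^2\leq C_r\int_X(|\p a|_\vphi^2+a^2)\,\om_\vphi^n$ for all Lipschitz functions $a$.
\item[(c)] \cite{P}, \cite[Appendix B]{BBEGZ} If $\vphi$ is a bounded $\om$-psh function and $\om_\vphi^n=e^{\psi^+-\psi^-}\om^n$, with $\psi^\pm$ bounded and quasi-psh, then $\Delta\vphi$ is bounded.
\item[(d)] \cite{CH} If $\vphi$ is a bounded $\om$-psh function and $\om_\vphi^n=e^G\om^n$, with $G\in W^{1,p}$ and $p>2n$, then $\vphi\in W^{3,p}$.
\end{itemize}

\section{$L^\infty$-estimate}\label{Linfty}

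For solutions of \eqref{eq}, the next estimate is in \cite{Z2}. We will need it for differential inequalities, so we include a proof. It follows the auxiliary equation method of \cite{CC1,GP}, with a comparison function as in \cite{GL}.

\begin{prop}\label{C0}
Let $\psi$ be a weight, let $\vphi,F$ be smooth, and suppose that $0<\om_\vphi^n\leq e^{F+\psi+A}\om^n$ with $\om_\vphi$ K\"ahler.
\begin{enumerate}
\item If $\Delta_\vphi F\geq-A(1+\tau)$ and $\int_XF_+\,\om_\vphi^n\leq A$, then $F\leq C$ and $\|\vphi\|_\infty\leq C$.
\item If $\Delta_\vphi F\leq A(1+\tau)$ and $\|\vphi\|_\infty\leq A$, then $F\geq-C$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $0<\alpha\leq1$ such that $\int_Xe^{-2\alpha u}\om^n\leq C$ for all $\om$-psh $u$ with $\sup u=0$. Put $\rho=\log(e+e^F)$. By Yau's theorem \cite{Y}, solve
\[
\om_u^n=c_1\rho\,\om_\vphi^n,\qquad \om_{\hat u}^n=c_2e^{-\alpha\vphi}\om^n,\qquad\sup u=\sup\hat u=0.
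\]
The normalising constants $c_1,c_2$ lie in $[C^{-1},1]$, and $\hat u$ is uniformly bounded by (a).

Let $\sigma=\alpha/(A+1)\leq\frac12$. At a maximum point of $\sigma u+(1-\sigma)\hat u-\vphi$, we have $\sigma\om_u+(1-\sigma)\om_{\hat u}\leq\om_\vphi$. The first summand gives $\sigma^nc_1\rho\leq1$, so $F\leq C$ at this point. The second then gives $e^{-\alpha\vphi}\leq C$ there. Hence $\sigma u-\vphi\leq C$ on $X$.

Now let $H=F+\alpha u-(A+1)\vphi$. By the arithmetic-geometric mean inequality,
\[
\Delta_\vphi H\geq n\alpha(c_1\rho)^{1/n}-C.
\]
At a maximum point of $H$ we get $F\leq C$, and so $H\leq C+(A+1)(\sigma u-\vphi)\leq C$. Therefore $F\leq C-\alpha u$ on $X$, and $e^F$ is bounded in $L^2(\om^n)$. By (a), both $\vphi$ and $u$ are uniformly bounded. It follows that $F\leq C$.

(2) At a minimum point of $F+(A+1)\vphi$, we have $\tau\leq C$. Thus $\om^n\leq C\om_\vphi^n\leq Ce^F\om^n$ at that point, and the claim follows.
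\end{proof}

Since $xe^x\geq-1$, the integral $\int_XF_+\om_\vphi^n$ exceeds the entropy by at most $1$. So, in the situation of Theorem \ref{A},
\begin{equation}\label{bounded}
\|\vphi\|_\infty+\|F\|_\infty\leq C,\qquad |\Delta_\vphi F|\leq C(1+\tau).
\end{equation}

\begin{rem}\label{fails}
Take a family of solutions with bounded $R$, bounded entropy and $\eps\to0$, and let $\vartheta\in C^\infty(X)$. The same metrics solve \eqref{eq} for the data $\theta+\ddb\vartheta$ and $h_\theta-\vartheta$, with $F$ replaced by $F+\vartheta$ up to a constant. Condition \eqref{hyp} survives this change.

In contrast, the functions $\vartheta$ for which $|\p(F+\vartheta)|_\vphi$ stays bounded lie in a proper affine subspace of $C^\infty(X)$. Otherwise $|\p\vartheta|_\vphi$ would stay bounded for every smooth $\vartheta$, and so would $\tau$. This is impossible, because $\om_\vphi^n\leq C\eps^{\beta-1}\om^n$ on $D$.
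\end{rem}

\section{Laplacian estimate}\label{Laplacian}

This section proves Theorems \ref{A} and \ref{B} in five steps. To cover Section \ref{existence} as well, we consider K\"ahler metrics with
\begin{equation}\label{general}
\om_\vphi^n=e^{F+f+\psi}\om^n,
\end{equation}
where $\psi$ is a weight and $F,f$ are smooth. We will control $F$ through $\Delta_\vphi F$, and $f$ through its gradient.

\subsection{Step 1: integral inequality}

\begin{prop}\label{integral}
Assume \eqref{general}, and let $\chi$ be smooth with $\ddb\chi\geq-A\om$. Let $p\geq1$, and suppose that one of the following holds:
\begin{enumerate}
\item $K=p+1$ and $\Delta_\vphi F\leq A(1+\tau)$;
\item $K=0$ and $F=0$.
\end{enumerate}
There are constants $C_1,C$, independent of $p$, such that the function
\[
w=\log v+\chi-KF-C_1(K+1)\vphi
\]
satisfies
\begin{equation}\label{key}
\int_Xe^{pw}\Big[\frac p2|\p w|_\vphi^2+(K+1)(\tau-C)\Big]\om_\vphi^n\leq2p\int_Xe^{pw}\frac{|\p f|^2}{v}\,\om_\vphi^n.
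\end{equation}
\end{prop}

\begin{proof}
The Aubin--Yau inequality reads
\[
\Delta_\vphi v\geq\Delta(F+f+\psi)-Cv\tau+\frac{|\p v|_\vphi^2}{v}.
\]
Here and below we use $v\tau\geq1$. Since $\Delta\psi\geq-nA$, we get $\Delta_\vphi\log v\geq v^{-1}\Delta(F+f)-C\tau$. For $C_1$ large, it follows that
\[
\Delta_\vphi w\geq v^{-1}\Delta(F+f)+(K+1)(\tau-C).
\]
Multiplying by $e^{pw}$ and integrating gives
\begin{equation}\label{first}
\int_Xe^{pw}\big[p|\p w|_\vphi^2+(K+1)(\tau-C)\big]\om_\vphi^n\leq-\int_Xe^a\Delta(F+f)\,\om^n,
\end{equation}
where $a$ is defined by $e^a\om^n=v^{-1}e^{pw}\om_\vphi^n$. In both cases $(K-1)F=pF$, so
\[
a=(p-1)w+g,\qquad g=\psi+\chi+f-pF-C_1(K+1)\vphi.
\]
From $\Delta(\psi+\chi)\geq-2nA$ and $\Delta\vphi\leq v$, we obtain
\[
-\Delta(F+f)\leq\frac1p\Delta g-\frac{p+1}p\Delta f+C(K+1)v.
\]
The last term only changes the constant $C$ in \eqref{first}. We integrate the other two by parts, substitute $\p g=\p a-(p-1)\p w$, and complete the square:
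\begin{align*}
\int_Xe^a\Big[\frac1p\Delta g-\frac{p+1}p\Delta f\Big]\om^n
&=\int_Xe^a\Big[-\frac{|\p a|^2}p+\Big\langle\p a,\frac{p-1}p\p w+\frac{p+1}p\p f\Big\rangle\Big]\om^n\\
&\leq\int_Xe^a\Big[\frac p2|\p w|^2+2p|\p f|^2\Big]\om^n.
\end{align*}
Since $|\p w|^2\leq v|\p w|_\vphi^2$, this proves \eqref{key}.
\end{proof}

\subsection{Step 2: $W^{2,p}$-estimate}
This is the argument of \cite{CC1,Z2}, with the dependence on $p$ made explicit.

\begin{prop}\label{W2p}
Assume \eqref{general} with $f=0$, $|F|\leq A$ and $\Delta_\vphi F\leq A(1+\tau)$. Then for all $p\geq1$,
\[
\|v\|_p+\|v\|_{L^p(\om^n)}\leq e^{Cp}.
\]
\end{prop}

\begin{proof}
Take $K=p+1$ and $\chi=0$. Then \eqref{key} gives
\begin{equation}\label{tau}
\int_Xe^{pw}(\tau-C)\,\om_\vphi^n\leq0,
\end{equation}
and hence $\int_Xe^{pw}\om_\vphi^n\leq(C+1)\int_{\{\tau\leq C+1\}}e^{pw}\om_\vphi^n$. On the last set, $v$ is uniformly bounded by \eqref{traces}. By (a), $|w-\log v|\leq Cp$ on $X$. Therefore $\int_Xv^p\om_\vphi^n\leq e^{Cp^2}$. Finally, with $\sigma=\delta/(1+\delta)$, H\"older's inequality gives
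\[
\int_Xv^p\om^n\leq\Big(\int_Xv^{p/\sigma}e^\psi\om^n\Big)^\sigma\Big(\int_Xe^{-\delta\psi}\om^n\Big)^{1-\sigma}\leq e^{Cp^2}.\qedhere
\]
\end{proof}

\subsection{Step 3: iteration}

\begin{lem}\label{moser}
Suppose that $\om_\vphi^n\leq A\om^n$ and $q>n$. Let $U>0$ be smooth and put $\hat U=\max(U,1)$. If $W\geq0$ and
\[
\int_X|\p U^k|_\vphi^2\,\om_\vphi^n\leq k^2\int_XW\hat U^{2k}\om_\vphi^n\qquad\text{for all real }k\geq1,
\]
then $\sup_XU\leq C(1+\|W\|_q)^C(1+\|U\|_1)$, where $C$ also depends on $q$.
\end{lem}

\begin{proof}
Let $q'=\frac q{q-1}$ and fix $q'<r<\frac n{n-1}$. By (b) and H\"older's inequality,
\begin{equation}\label{onestep}
\|\hat U\|_{2kr}^{2k}\leq Ck^2(1+\|W\|_q)\|\hat U\|_{2kq'}^{2k}.
\end{equation}
Iterating over $k=(r/q')^j$, $j\geq0$, we get $\|\hat U\|_\infty\leq C(1+\|W\|_q)^C\|\hat U\|_{2q'}$. We conclude by $\|\hat U\|_{2q'}^{2q'}\leq\|\hat U\|_\infty^{2q'-1}\|\hat U\|_1$.
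\end{proof}

Theorem \ref{B} follows from \eqref{bounded} and the next statement.

\begin{prop}\label{MA}
Let $\om_\vphi^n=e^{f+\psi}\om^n$, where $\psi$ is a weight, $f\leq A$, and $\big\||\p f|^2/v\big\|_q\leq A$ for some $q>n$. Then $v\leq C$.
\end{prop}

\begin{proof}
Take $K=0$, $\chi=0$, $p=2k$ and $U=e^w=ve^{-C_1\vphi}$. By \eqref{key}, Lemma \ref{moser} applies with $W=C(1+|\p f|^2/v)$. The potential $\vphi$ is bounded by (a), and $\|U\|_1\leq C\int_Xv\,\om^n=C(n+1)$.
\end{proof}

\subsection{Step 4: gradient of the volume ratio}
The quantity $Q$ below is due to Chen and Cheng \cite{CC1}.

\begin{prop}\label{bochner}
Assume \eqref{general} with $|F|\leq A$. Let $\eta>0$ be smooth, and put
\[
H=\Delta_\vphi F,\qquad Q=1+e^{F/2}|\p F|_\vphi^2,\qquad U=\eta Q.
\]
Then for all $k\geq1$,
\begin{gather*}
\int_X|\p U^k|_\vphi^2\,\om_\vphi^n\leq Ck^2\int_XWU^{2k}\om_\vphi^n,\\
W=1+H^2+\tau(1+|\ddb\psi|)+|\p\log\eta|_\vphi^2+|\p f|_\vphi^2.
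\end{gather*}
If $|H|\leq A(1+\tau)$, then also $\|Q\|_1\leq C$.
\end{prop}

\begin{proof}
In this proof all norms, covariant derivatives and integrals refer to $\om_\vphi$, except for $|\ddb\psi|$ in $W$. Put $\Sigma_{ij}=F_{ij}+\frac12F_iF_j$. The Bochner formula gives
\[
e^{-F/2}\Delta_\vphi Q=|\Sigma|^2+|F_{i\bar j}|^2+2\langle\p H,\p F\rangle+\tfrac12H|\p F|^2+(R_{i\bar j}+F_{i\bar j})F_{\bar i}F_j,
\]
where $R_{i\bar j}$ is the Ricci curvature of $\om_\vphi$. By \eqref{general},
\[
\Ric(\om_\vphi)+\ddb F=\Ric(\om)-\ddb\psi-\ddb f.
\]
Therefore
\begin{equation}\label{DQ}
\Delta_\vphi Q\geq e^{F/2}\big[|\Sigma|^2+2\langle\p H,\p F\rangle-f_{i\bar j}F_{\bar i}F_j\big]-CWQ.
\end{equation}
We multiply by $\zeta=\eta^{2k}Q^{2k-1}$ and integrate. Write $Y=|\p\log Q|$, so that $|\p\zeta|\leq2k\zeta(Y+\sqrt W)$. Note that $Q\geq1$ and $|\p F|^2\leq CQ$. Three integrations by parts give
\[
-\int\zeta\Delta_\vphi Q\geq k\int U^{2k}(Y^2-2Y\sqrt W),
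\]
\begin{align*}
-2\int\zeta e^{F/2}\langle\p H,\p F\rangle&=2\int He^{F/2}\big[\zeta H+\tfrac12\zeta|\p F|^2+\langle\p\zeta,\p F\rangle\big]\\
&\leq Ck\int U^{2k}(W+Y\sqrt W),\\
\int\zeta e^{F/2}f_{i\bar j}F_{\bar i}F_j&=-\int e^{F/2}f_i\big[\zeta\,\overline{\Sigma_{ij}}F_j+\zeta HF_{\bar i}+\zeta_{\bar j}F_{\bar i}F_j\big]\\
&\leq\int\zeta e^{F/2}|\Sigma|^2+Ck\int U^{2k}(W+Y\sqrt W).
\end{align*}
Combining them with \eqref{DQ} and Young's inequality, we get $\int U^{2k}Y^2\leq C\int WU^{2k}$. Since $|\p U^k|\leq kU^k(Y+\sqrt W)$, the first claim follows. The second follows from $\int|\p F|^2=-\int FH$ and $\int\tau=n$.
\end{proof}

\begin{cor}\label{crude}
In the situation of Theorem \ref{A}, $|\p F|_\vphi^2\leq CS_\eps^{-b}$ with $b=8n\beta$.
\end{cor}

\begin{proof}
Take $f=0$ and $\eta=S_\eps^b$. By \eqref{traces} and \eqref{bounded}, $\tau\leq Cv^{n-1}S_\eps^{1-\beta}$. Together with \eqref{S}, this gives
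\[
W\leq Cv^{2n-2}S_\eps^{-2\beta}=Cv^{2n-2}(Q/U)^{\frac1{4n}}.
\]
So $WU^{2k}\leq Cv^{2n-2}Q^{\frac1{4n}}\hat U^{2k}$. The function $v^{2n-2}Q^{\frac1{4n}}$ is bounded in $L^{2n}(\om_\vphi^n)$, by Proposition \ref{W2p} and $\|Q\|_1\leq C$. Lemma \ref{moser} with $q=2n$ now gives $U\leq C$.
\end{proof}

\subsection{Step 5: pointwise estimate}

\begin{proof}[Proof of Theorem \ref{A}]
The $L^p$-estimate is Proposition \ref{W2p}. For the pointwise estimate, let $0<\gamma\leq1$. We apply Proposition \ref{integral} with $K=0$ and $\chi=\gamma\log S_\eps$, letting the function $F$ of \eqref{eq} play the role of $f$. Thus $w=\log v+\gamma\log S_\eps-C_1\vphi$, and no constant depends on $\gamma$. By Corollary \ref{crude},
\[
\int_Xe^{pw}|\p w|_\vphi^2\,\om_\vphi^n\leq C\int_XS_\eps^{-b}e^{pw}\om_\vphi^n\qquad\text{for all }p\geq1.
\]
Put $U=e^{bw/\gamma}$ and $p=2kb/\gamma$. Since $S_\eps^{-b}U\leq(Cv)^{b/\gamma}$, we obtain
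\[
\int_X|\p U^k|_\vphi^2\,\om_\vphi^n\leq k^2\int_XW\hat U^{2k}\om_\vphi^n,\qquad W=C\gamma^{-2}(Cv)^{b/\gamma}.
\]
By Proposition \ref{W2p}, both $\|W\|_{2n}$ and $\|U\|_1$ are at most $e^{C/\gamma^2}$. Lemma \ref{moser} gives $U\leq e^{C/\gamma^2}$, that is,
\[
\log v\leq\frac C\gamma+\gamma|\log S_\eps|\quad\text{on }X.
\]
At each point $x$, choose $\gamma=(1+|\log S_\eps(x)|)^{-1/2}$.
\end{proof}

\begin{cor}\label{limit}
Let $(\vphi_j,F_j)$ be smooth solutions of \eqref{eq} with bounded entropy and $\eps=\eps_j\to0$. We allow the second equation to contain forms $\theta_j\to\theta$ in $C^\infty$ and constants $R_j\to R$. Then a subsequence of $\vphi_j$ converges in $C^{1,\alpha}(X)$ for all $\alpha<1$, and in $C^\infty_{loc}(X\setminus D)$. The limit solves \eqref{eq} with $\eps=0$ outside $D$, has bounded $F$, and satisfies the estimates of Theorem \ref{A}.
\end{cor}

\begin{proof}
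By Proposition \ref{W2p} and the Calder\'on--Zygmund estimate, $\vphi_j$ is bounded in every $W^{2,p}(X)$. On compact subsets of $X\setminus D$, the metrics are uniformly equivalent to $\om$ by Theorem \ref{A} and \eqref{traces}. There the $F_j$ are uniformly Lipschitz by Corollary \ref{crude}. The interior $C^{2,\alpha}$-estimate \cite{W} and Schauder estimates then control all derivatives.
\end{proof}

\section{Degenerate cscK metrics}\label{existence}

\subsection{Energy functionals}\label{energy}
For a K\"ahler form $\alpha$ of volume $V_\alpha$, and a smooth closed real $(1,1)$-form $\chi$, put
\begin{align*}
E_\alpha(u)&=\frac1{(n+1)V_\alpha}\sum_{j=0}^n\int_Xu\,\alpha_u^j\wedge\alpha^{n-j},\qquad E=E_\om,\\
J_\chi(u)&=\sum_{j=0}^{n-1}\int_Xu\,\chi\wedge\om_u^j\wedge\om^{n-1-j}-\underline\chi E(u),\qquad\underline\chi=n\int_X\chi\wedge\om^{n-1}.
\end{align*}
Write $\Ent_\mu(\nu)=\int_X\log(\nu/\mu)\,d\nu$. It is convex, nonnegative, and jointly weakly lower semicontinuous on pairs of probability measures. Let $\cP$ be the set of probability measures with $\Ent_{\om^n}(\nu)<\infty$. For $\nu\in\cP$ and $u\in\cE^1$, define
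\begin{gather*}
E_\alpha^*(\nu)=\sup_{\phi\in\cE^1(\alpha)}\Big(E_\alpha(\phi)-\int_X\phi\,d\nu\Big),\qquad E^*=E_\om^*,\\
P_u(\nu)=E^*(\nu)+\int_Xu\,d\nu-E(u).
\end{gather*}
We recall the following facts. The first three are in \cite{BBGZ,BBEGZ}.
\begin{itemize}
\item[(e)] The supremum is attained exactly at the solutions $\phi\in\cE^1(\alpha)$ of $\alpha_\phi^n=V_\alpha\nu$. Up to a constant there is one such \emph{potential}, and its Lelong numbers vanish. For $\alpha=\om$, we denote it by $\vphi_\nu$, with $\sup\vphi_\nu=0$.
\item[(f)] The sublevel sets of $\Ent_{\om^n}$ are weakly compact. On them, the normalised potential depends continuously on $\nu$ in the strong topology. In particular, $E_\alpha^*(\nu)$, $J_\chi(\vphi_\nu)$ and $\int_X\vphi_{\nu'}d\nu$ are continuous there.
\item[(g)] The quantities $|J_\chi(\vphi_\nu)|$ and $\int_X|\vphi_\nu|\,\om_{\vphi_\nu}^j\wedge\om^{n-j}$ are at most $C(1+E^*(\nu))$, and $E^*(\nu)$ is comparable to $J(\vphi_\nu)$. Moreover,
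\[
I(u,\vphi_\nu):=\int_X(u-\vphi_\nu)(d\nu-\om_u^n)\leq(n+1)P_u(\nu).
\]
\item[(h)] \cite[Sections 4--5]{CC2} If $\chi$ is a K\"ahler form, then every minimiser on $\cE^1$ of the twisted $K$-energy $M_K+J_\chi$ is a smooth K\"ahler potential.
\end{itemize}
Clearly $|P_u-P_{u'}|\leq2\|u-u'\|_\infty$ and $P_0=E^*$. If $u$ is a smooth K\"ahler potential, then $P_u(\nu)$ and $J_{\om_u}(\vphi_\nu)$ have the same first variation, so they differ by a constant.

Every $\nu\in\cP$ is a weak limit of smooth positive probability measures along which $\Ent_\mu$ converges, for any given smooth positive $\mu$. To see this, truncate and smooth the density $\nu/\mu$. The same holds for $\mu=\mu_0$: after smoothing the density, replace $\mu_0$ by $\mu_\eps$ with $\eps$ small and renormalise.

\subsection{Regularity of local minimisers}

\begin{thm}\label{reg}
Let $\mu=e^\psi\om^n$ be a smooth positive probability measure, and let $\theta$ be any smooth closed real $(1,1)$-form. Put $M(\nu)=\Ent_\mu(\nu)+J_{-\theta}(\vphi_\nu)$ and $\mathcal B=\{\nu\in\cP:E^*(\nu)\leq\Lambda\}$, where $\Lambda>0$. Suppose that every minimiser of $M$ on $\mathcal B$ satisfies $E^*<\Lambda$. Then one of these minimisers is a smooth solution of
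\[
\om_\vphi^n=e^F\mu,\qquad\Delta_\vphi F=\tr_\vphi\theta-\underline\theta.
\]
\end{thm}

We first find a minimiser with $W^{2,p}$ potential, as a limit of solutions of a coupled Monge--Amp\`ere system of the type studied in \cite{HW}. This uses the fact that $J_\chi$ is the derivative of $E^*_\om$ with respect to $\om$, see \cite{BJ}. We then make the twisting form positive by a penalisation, in the spirit of \cite{BDL,CC2}. The penalisation has a large coefficient, and the $W^{2,p}$ bound lets us centre it so close to the minimiser that the estimates stay uniform. In this subsection, constants may depend on $\mu,\theta,\Lambda$.

\subsubsection*{Step 1: a difference quotient}
For small $t>0$, put $\om_t=\om-t\theta$, $V_t=\int_X\om_t^n$, and
\[
M_t(\nu)=\Ent_\mu(\nu)+t^{-1}\big(E_{\om_t}^*(\nu)-E^*(\nu)\big).
\]
Direct differentiation gives $\frac d{dt}\big|_{t=0}E_{\om_t}(\vphi)=J_{-\theta}(\vphi)$. If $\nu$ is smooth and positive, its $\om_t$-potential is smooth in $t$ and is a critical point in the definition of $E^*_{\om_t}(\nu)$. Hence $M_t(\nu)\to M(\nu)$.

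We also claim that
\begin{equation}\label{lower}
M_t\geq M-Ct\quad\text{on }\mathcal B.
\end{equation}
By (f), we may take $\nu$ smooth and positive, with $E^*(\nu)\leq\Lambda+1$. If $\theta\leq A\om$, then $(1-At)\vphi_\nu$ is $\om_t$-psh, so
\[
E_{\om_t}^*(\nu)\geq e(t):=E_{\om_t}\big((1-At)\vphi_\nu\big)-(1-At)\int_X\vphi_\nu\,d\nu.
\]
We have $e(0)=E^*(\nu)$ and $e'(0)=J_{-\theta}(\vphi_\nu)$. The function $V_te(t)$ is a polynomial whose coefficients are bounded by (g). So $|e''|\leq C$, which proves \eqref{lower}.

By \eqref{lower}, (f) and (g), $M_t$ has a minimiser $\nu_t$ on $\mathcal B$. A minimiser of $M$ has $E^*<\Lambda$, so it can be approximated by smooth positive measures in $\mathcal B$. This gives $\limsup M_t(\nu_t)\leq\min_{\mathcal B}M$. Thus the $\nu_t$ have bounded entropy, and along a sequence $t\to0$ they converge to a minimiser $\nu_*$ of $M$. In particular, $E^*(\nu_t)<\Lambda$ for small $t$ in this sequence.

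\subsubsection*{Step 2: the coupled system}
Let $\vphi,\vphi'$ be the potentials of $\nu_t$ with respect to $\om$ and $\om_t$. Put $F=t^{-1}(\vphi'-\vphi)+c$, with $c$ chosen so that $\tilde\nu=e^F\mu$ has mass one. By (e) and Skoda's theorem, $e^F\in L^2$.

For small $\sigma>0$, the measure $\nu^\sigma=(1-\sigma)\nu_t+\sigma\tilde\nu$ lies in $\mathcal B$. Let $\vphi'_\sigma$ be its $\om_t$-potential. Test the supremum $E^*(\nu^\sigma)$ with $\vphi$, and the supremum $E^*_{\om_t}(\nu_t)$ with $\vphi'_\sigma$. With the convexity of the entropy, this gives
\[
0\leq\frac{M_t(\nu^\sigma)-M_t(\nu_t)}\sigma\leq\Ent_\mu(\tilde\nu)-\Ent_\mu(\nu_t)-\frac1t\int_X(\vphi'_\sigma-\vphi)\,d(\tilde\nu-\nu_t).
\]
As $\sigma\to0$, the right side tends to $-\Ent_{\tilde\nu}(\nu_t)$. So $\nu_t=\tilde\nu$, which means
\[
\om_\vphi^n=e^F\mu,\qquad(\om')^n=V_te^F\mu,\qquad\om':=\om_t+\ddb\vphi'=\om_\vphi+t(\ddb F-\theta).
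\]
By (a), $\vphi$ and $\vphi'$ are bounded. By (c), they lie in every $W^{2,p}$, and so does $F$. By (d) and Schauder estimates, they are smooth.

The arithmetic-geometric mean inequality gives $\tr_\vphi\om'\geq nV_t^{1/n}$ and $\tr_{\om'}\om_\vphi\geq nV_t^{-1/n}$. As $V_t=1+O(t)$, we obtain
\[
\Delta_\vphi F\geq\tr_\vphi\theta-C,\qquad\Delta_{\om'}F\leq\tr_{\om'}\theta+C.
\]
Proposition \ref{C0}(1), applied to $\om_\vphi$, gives $F\leq C$. Then $\vphi'$ is uniformly bounded by (a). We now apply Propositions \ref{C0}(2) and \ref{W2p} to $\om'$, with background $\om_t$. Their constants are uniform because $\om_t\to\om$ smoothly. They give $F\geq-C$ and uniform $W^{2,p}$ bounds for $\vphi'$.

Let $t\to0$. The potential $\vphi_*$ of $\nu_*$ lies in every $W^{2,p}$, and $C^{-1}\om^n\leq\nu_*\leq C\om^n$. By \eqref{traces}, the function $\tau_*=\tr_{\vphi_*}\om$ lies in every $L^p$.

\subsubsection*{Step 3: penalisation}
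Fix an integer $N\geq1$, to be chosen in Step 4 in terms of $n$. For every large $B$, there is a smooth $u$ with
\begin{equation}\label{u}
\|u-\vphi_*\|_\infty\leq B^{-N},\qquad\om_u\geq C^{-1}B^{-1/2}\om.
\end{equation}
Indeed, mollify $\vphi_*$ at scale $\delta=B^{-N-1}$ in coordinate charts, and patch with a partition of unity. Let $a=\frac1{2N+2}$. Since $\vphi_*\in C^{1,1-a}$, we have $|u-\vphi_*|\leq C\delta$, and $\om_u$ is a convex combination of local mollifications of $\om_{\vphi_*}$ up to an error $O(\delta^{1-a})$. The mollifications of $\tau_*\in L^{2n/a}$ are at most $C\delta^{-a}$. As $\om_{\vphi_*}\geq\tau_*^{-1}\om$, Jensen's inequality bounds those of $\om_{\vphi_*}$ from below by $C^{-1}\delta^a\om$. This proves \eqref{u}.

Up to a constant, $M+BP_u$ is the $K$-energy twisted by
\[
\Ric(\om)-\ddb\psi-\theta+B\om_u,
\]
which is a K\"ahler form for large $B$. By (g), $M\geq\Ent_\mu-C(1+P_u)$. So $M+BP_u$ has a minimiser $\nu=\om_\vphi^n$ on $\cP$, and $\vphi$ is a smooth K\"ahler potential by (h). Comparison with $\nu_*$ gives
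\begin{equation}\label{compare}
M(\nu)+BP_u(\nu)\leq M(\nu_*)+2B^{1-N}.
\end{equation}
Therefore $\Ent_\mu(\nu)+(B-C)P_u(\nu)\leq C$. As $B\to\infty$, the entropy stays bounded and $P_{\vphi_*}(\nu)\to0$. By (e) and (f), $\nu\to\nu_*$ and $E^*(\nu)\to E^*(\nu_*)<\Lambda$. Hence $M(\nu)\geq M(\nu_*)$ for large $B$, and \eqref{compare} improves to
\begin{equation}\label{close}
P_u(\nu)\leq2B^{-N},\qquad P_{\vphi_*}(\nu)\leq4B^{-N}.
\end{equation}
Normalise $\vphi$ by $\int_X(\vphi-u)\om^n=0$. The Euler--Lagrange equation of $M+BP_u$ can be written as
\begin{equation}\label{EL}
\om_\vphi^n=e^{F+f}\mu,\qquad\Delta_\vphi F=\tr_\vphi\theta-\underline\theta,\qquad f=B(\vphi-u).
\end{equation}

\subsubsection*{Step 4: smallness of the error}
Since $\om_u\geq B^{-1}\om$,
\[
I(u,\vphi)\geq\int_Xi\p(\vphi-u)\wedge\bar\p(\vphi-u)\wedge\om_u^{n-1}\geq\frac{B^{1-n}}n\int_X|\p(\vphi-u)|^2\om^n.
\]
By (g), \eqref{u}, \eqref{close} and the Poincar\'e inequality,
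\[
\lambda:=\|\vphi-\vphi_*\|_{L^2(\om^n)}\leq CB^{(n-1-N)/2}.
\]
Choose $N$ so large that $\lambda^\kappa+\lambda^{1/(n+1)}\leq CB^{-3}$, with $\kappa$ as in (a).

The function $\vphi_*$ is Lipschitz and $\vphi$ is $\om$-psh. The submean inequality on balls of radius $r$ gives $\vphi-\vphi_*\leq Cr+Cr^{-n}\lambda$. Taking $r=\lambda^{1/(n+1)}$, we get $f\leq CB^{-2}$. Moreover,
\[
\int_X(\vphi_*-\vphi)\,\om_\vphi^n=I(\vphi_*,\vphi)+\int_X(\vphi_*-\vphi)\,d\nu_*\leq CB^{-3}.
\]
So $\int_X|f|\om_\vphi^n\leq C$, and the entropy bound gives $\int_XF_+\om_\vphi^n\leq C$. By Proposition \ref{C0}, $|F|\leq C$, whence $\om_\vphi^n\leq C\om^n$. The stability estimate in (a) now gives $\|f\|_\infty\leq CB^{-2}$.

The function $\ell=\sup f-f$ satisfies $0\leq\ell\leq CB^{-2}$ and $\Delta_\vphi\ell\geq-nB$. Multiply the last inequality by $\ell\zeta^2$ and integrate by parts. For every smooth $\zeta$, we obtain
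\begin{equation}\label{form}
\int_X\zeta^2|\p f|_\vphi^2\,\om_\vphi^n\leq\frac CB\int_X(\zeta^2+|\p\zeta|_\vphi^2)\,\om_\vphi^n.
\end{equation}

\subsubsection*{Step 5: passage to the limit}
Fix $p$, and apply Proposition \ref{integral} to \eqref{EL} with $K=p+1$ and $\chi=0$. By \eqref{form} with $\zeta=e^{pw/2}$, the right side of \eqref{key} is absorbed once $B\geq Cp^2$. So \eqref{tau} holds, and the proof of Proposition \ref{W2p} gives $\|v\|_p\leq e^{Cp}$. Since $\om_\vphi^n$ is uniformly comparable to $\om^n$, the function $\tau$ is also bounded in any given $L^p$ for large $B$.

Next apply Proposition \ref{bochner} with $\eta=1$ and $k=n$. By \eqref{form} with $\zeta=Q^n$, the term $|\p f|^2_\vphi$ is absorbed for large $B$. The rest of $W$ is bounded in $L^{2n}$. As in \eqref{onestep}, with $q=2n$, we get $\|Q\|_{2nr}\leq C\|Q\|_{2nq'}$. Interpolation with $\|Q\|_1\leq C$ gives $\|Q\|_{2nr}\leq C$. As $|\p F|^2\leq CvQ$, the function $F$ is bounded in $W^{1,3n}$.

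Along a sequence $B\to\infty$, we have $F\to F_*\in W^{1,3n}$, $f\to0$ and $\vphi\to\vphi_*$, all uniformly. Thus $\om_{\vphi_*}^n=e^{F_*}\mu$. By (d), $\om_{\vphi_*}$ is a H\"older continuous K\"ahler metric. For smooth $\zeta$, the identity
\[
n\int_XF\,\ddb\zeta\wedge\om_\vphi^{n-1}=\int_X\zeta\,(n\theta\wedge\om_\vphi^{n-1}-\underline\theta\,\om_\vphi^n)
\]
passes to the limit by the Bedford--Taylor convergence theorem. So $F_*$ is a weak solution of $\Delta_{\vphi_*}F_*=\tr_{\vphi_*}\theta-\underline\theta$. This is a uniformly elliptic equation in divergence form with H\"older coefficients, so $F_*\in C^{1,\alpha}$. Schauder estimates, applied to the two equations in turn, show that $\vphi_*$ and $F_*$ are smooth. This proves Theorem \ref{reg}.\qed

\subsection{Proof of Theorem \ref{C}}
For $\eps\geq0$, write $M_\eps(\nu)=\Ent_{\mu_\eps}(\nu)+J_{-\theta}(\vphi_\nu)$. Since $\psi_0+c_\eps-c_0\leq\psi_\eps\leq C$, we have
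\begin{equation}\label{sandwich}
\Ent_{\om^n}-C(1+E^*)\leq M_\eps\leq M_0+c_0-c_\eps,
\end{equation}
and $c_\eps\to c_0$ as $\eps\to0$. The first inequality also shows that finite energy potentials with measure outside $\cP$ have $M_0=+\infty$.

By properness and the approximation in Section \ref{energy}, $E^*$ is bounded on each sublevel set of $M_0$ in $\cP$. So is the entropy, by \eqref{sandwich}. Hence $M_0$ has a minimiser. Choose $\Lambda$ such that $E^*\leq\Lambda-1$ on $\{M_0\leq\min M_0+1\}$.

(1) Let $\nu_\eps$ be any minimiser of $M_\eps$ on $\mathcal B=\{E^*\leq\Lambda\}$. By \eqref{sandwich}, $M_\eps(\nu_\eps)\leq\min M_0+o(1)$, and the entropies are bounded. By lower semicontinuity and (f), every limit of the $\nu_\eps$ minimises $M_0$. Thus, for small $\eps$, all minimisers of $M_\eps$ on $\mathcal B$ have $E^*<\Lambda$. Theorem \ref{reg} gives the required solution.

(2) Let $\nu_0$ be any minimiser of $M_0$. Choose smooth K\"ahler potentials $u_j$ such that $\om_{u_j}^n\to\nu_0$ with bounded entropy. Then $P_{u_j}(\nu_0)\to0$. Choose $\delta_j>0$ so small that $\theta_j=\theta-\delta_j\om_{u_j}$ tends to $\theta$ smoothly.

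Up to a constant, $M_\eps+\delta_jP_{u_j}$ is the functional $M_\eps$ with $J_{-\theta}$ replaced by $J_{-\theta_j}$. For large $j$, each minimiser $\nu$ of $M_0+\delta_jP_{u_j}$ satisfies
\[
M_0(\nu)\leq\min M_0+1,\qquad P_{u_j}(\nu)\leq P_{u_j}(\nu_0).
\]
The argument of (1) therefore applies to this functional, with the same $\Lambda$. It gives $\eps_j\to0$ and smooth solutions $\vphi_j$ of \eqref{eq} with data $\eps_j,\theta_j,\underline{\theta_j}$. They have bounded entropy and satisfy $P_{u_j}(\om_{\vphi_j}^n)\to0$.

By (f), every limit $\nu$ of $\om_{\vphi_j}^n$ has $P_{\vphi_{\nu_0}}(\nu)=0$, so $\nu=\nu_0$. The assertions about $\vphi_{\nu_0}$ now follow from Corollary \ref{limit}.\qed

\end{document}
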